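# A short proof of the expansion criterion for p-adic subhyperbolic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Liao, Nie and Wang showed that a rational map over a $p$-adic field is subhyperbolic if and only if, over every finite extension, it expands an admissible singular metric on its Julia set. We give a short elementary proof. Both implications come from one lemma, proved by following the derivative along an orbit, divided by the distance to a finite set. Wild critical points need no separate treatment.

## 1. Introduction

Normalize the absolute value on $\mathbb C_p$ by $|p|=1/p$. Let $\phi\in\mathbb C_p(z)$ have degree $d\ge2$, and let $J$ be its Julia set in $\mathbb P^1(\mathbb C_p)$. **We assume throughout that $\infty\notin J$.** The map is *subhyperbolic* if every critical point in $J$ is preperiodic. If $\phi$ is defined over a finite extension $L$ of $\mathbb Q_p$, let $J_L$ be the Julia set of its action on $\mathbb P^1(L)$. Both Julia sets are defined by failure of equicontinuity, so $J_L\subset J\cap L$.

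Let $X\subset J$ be compact. A continuous function $\rho:V\to(0,\infty]$ on a neighborhood $V\subset\mathbb C_p$ of $X$ is *admissible for $X$* if there are a finite *exceptional set* $E\subset X$ and constants $B,C>0$ and $0<\beta<1$ such that
$$C\le\rho(z)\le B\sum_{e\in E}|z-e|^{-\beta}\qquad(z\in V).$$
If $E$ is empty, the upper bound is read as $\rho\le B$. (One could instead shrink $V$ and add a nominal exceptional point.) We say that $\phi$ *expands $\rho$ on* a forward invariant set $Y\subset X$ if, for some $\lambda>1$,
$$\rho(\phi(z))\,|\phi'(z)|\ge\lambda\rho(z)\qquad\text{for all }z\in Y\text{ with }z,\phi(z)\notin E.$$
For $X=J\cap L$ these are the definitions of [FLNW2], where $\rho$ times Haar measure is called an admissible metric.

**Theorem A** ([FLNW2, Theorem 1.1]). *Let $K$ be a finite extension of $\mathbb Q_p$, and suppose $\phi\in K(z)$. The following are equivalent.*

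- (i) *$\phi$ is subhyperbolic.*
- (ii) *For every finite extension $L/K$, there is an admissible function for $J\cap L$ that $\phi$ expands on $J\cap L$.*
- (iii) *For every finite extension $L/K$, there is an admissible function for $J\cap L$ that $\phi$ expands on $J_L$.*

The statement in [FLNW2] is (i)$\Leftrightarrow$(iii). The implication (ii)$\Rightarrow$(iii) is trivial. The statistical laws that [FLNW2] derives as an application are not treated here.

### Previous work

The complex analogue is classical and uses orbifold metrics, following Thurston and Douady–Hubbard; see [Mi, §19]. Benedetto [B1] proved the $p$-adic hyperbolic case, in which $J$ has no critical points and the metric has no singularities. Hsia, Nie and Wu [HNW] later built finite Markov partitions for subhyperbolic maps, and they refer to [FLNW2] for the metric.

The only proof of Theorem A that I know is that of [FLNW2, §§2–3]. It proceeds as follows.

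1. It passes to an iterate and builds a preliminary weight, choosing radii, exponents and constants inductively along the critical orbits.
2. It obtains pointwise expansion by a case analysis of how a disk loses injectivity. This uses Faber's results on Berkovich ramification [F], a consequence of the non-archimedean Montel theorem, and estimates on moduli of annuli.
3. It finds a uniform expansion time, takes a geometric mean, and computes orders of vanishing to check admissibility.

It also quotes the equality $J_L=J\cap L$ for subhyperbolic maps from [FLNW1], whose proof uses Benedetto's no wandering domains theorem.

### What is new

Our proof uses none of the quoted results above. The preliminary weight is one explicit product, the case analysis is replaced by Lemma 2, and the last step is a finite maximum, for which admissibility is immediate. The argument also gives a more general statement, with no assumption on the field of definition.

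**Theorem B.** *Let $X\subset J$ be compact with $\phi(X)\subset X$, and suppose that every critical point in $X$ is preperiodic. Then $\phi$ expands on $X$ an admissible function with exceptional set*
$$P=\{\phi^n(c): c\in X\text{ critical},\ n\ge1\}.$$

Taking $X=J\cap L$ gives (i)$\Rightarrow$(ii).

For the converse, [FLNW2] argues briefly that expansion forces singularities along the critical orbits. With the definitions as stated, two further points need proof. First, expansion is assumed only on $J_L$, and the equality $J_L=J\cap L$ invoked there is quoted only for maps already known to be subhyperbolic. Second, the expansion inequality says nothing at an exceptional critical point that is isolated in $J_L$. Section 5 settles both points.

The plan of proving pointwise expansion and then using compactness comes from [B1] and [FLNW2]. Our exponents are modeled on the orbifold ones, and the finite maximum is a variant of Mather's adapted metric [Ma]. Lemma 1 is a crude form of the known $p$-adic injectivity estimate. Comparing the size of a disk with its distance to the critical orbits is a familiar device, used for example in [FLNW1] and [HNW].

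## 2. Preliminaries

We use only the following textbook facts; see [B2] and [R].

- $J$ is closed, $\phi^{-1}(J)=J$, and every periodic point in $J$ is repelling.
- Nonconstant rational maps are open. A rational function without poles on a closed disk equals its Taylor series there and satisfies Cauchy's estimates.
- A finite extension of $\mathbb Q_p$ is locally compact and has only finitely many extensions of each degree inside $\mathbb C_p$.

Since $\infty\notin J$, the set $J$ is bounded and lies at positive distance from the poles of $\phi$. On bounded sets the spherical distance is comparable to $|z-z'|$.

Write $D(x,r)=\{z\in\mathbb C_p:|z-x|\le r\}$. For a point named $x$, write $x_n=\phi^n(x)$.

Let $m_a=\deg_a\phi$ be the local degree at $a\in J$. By Taylor expansion there is $A_a>0$ such that, for all $z\ne a$ close enough to $a$,
$$|\phi(z)-\phi(a)|=A_a|z-a|^{m_a},\qquad |\phi'(z)|=|m_a|\,A_a|z-a|^{m_a-1}. \tag{1}$$
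Here $|m_a|\in(0,1]$ is the $p$-adic absolute value.

Let $M$ be the product of the integers $m_c$ over the critical points $c\in J$. No such $c$ is periodic, so an orbit in $J$ meets each of them at most once. Hence
$$\deg_a\phi^n=m_a\,m_{\phi(a)}\cdots m_{\phi^{n-1}(a)}\quad\text{divides }M\qquad(a\in J,\ n\ge0). \tag{2}$$

Say that a rational map $\psi$ *scales* $D(x,r)$ if it maps this disk bijectively onto $D(\psi(x),|\psi'(x)|r)$ and multiplies all distances by $|\psi'(x)|$. It then scales every smaller disk about $x$.

Let $Z$ be the set of zeros and poles of $\phi'$ in $\mathbb C_p$. It is finite and nonempty, and it contains the finite poles of $\phi$.

**Lemma 1.** *If $0<4r\le\operatorname{dist}(x,Z)$, then $\phi$ scales $D(x,r)$.*

*Proof.* Factoring $\phi'$ gives integers $n_b$ such that, for $|h|\le r$,
$$\frac{\phi'(x+h)}{\phi'(x)}=\prod_{b\in Z}\Bigl(1+\frac h{x-b}\Bigr)^{n_b}=1+\sum_{k\ge1}e_kh^k,\qquad |e_k|\le(4r)^{-k}.$$
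Therefore
$$\phi(x+h)=\phi(x)+\phi'(x)\bigl(h+H(h)\bigr),\qquad H(h)=\sum_{k\ge1}\frac{e_kh^{k+1}}{k+1}.$$
Since $|1/(k+1)|\le k+1\le2^k$, the function $H$ is $\frac12$-Lipschitz on $D(0,r)$, and $H(0)=0$. So $h\mapsto h+H(h)$ is an isometry of $D(0,r)$. It is onto by the contraction principle. ∎

## 3. Small disks reach a definite size

**Lemma 2.** *Let $x\in J$ have infinite orbit, and suppose that every critical point in the closure of this orbit is preperiodic. Then there is $\eta>0$ such that, for arbitrarily small $r>0$, some iterate $\phi^k$ scales $D(x,r)$ onto $D(x_k,\eta)$. In particular, $\sup_k|(\phi^k)'(x)|=\infty$.*

*Proof.* Let $S$ consist of those critical points and their forward images. It is finite, possibly empty, and $\phi(S)\subset S\subset J$. The orbit of $x$ misses $S$, and its closure misses $Z\setminus S$. Put
$$\delta_n=\operatorname{dist}(x_n,S\cup Z),\qquad u_n=\frac{|(\phi^n)'(x)|}{\delta_n}.$$
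The numbers $\delta_n$ are positive and bounded above. By Lemma 1 and induction on $k$,
$$\phi^k\text{ scales }D(x,r)\quad\text{whenever }4ru_j\le1\text{ for all }j<k. \tag{3}$$
If $(u_n)$ were bounded, all iterates would scale one fixed disk about $x$, with bounded ratios $u_n\delta_n$. This contradicts $x\in J$. So $(u_n)$ is unbounded.

Fix $\varepsilon>0$ small. If $\delta_n<\varepsilon$, then the point $a$ of $S\cup Z$ nearest to $x_n$ is unique and lies in $S$, the point nearest to $x_{n+1}$ is $\phi(a)$, and (1) gives
$$\delta_{n+1}=A_a\delta_n^{m_a},\qquad u_{n+1}=|m_a|\,u_n. \tag{4}$$
Thus, as long as $\delta_n<\varepsilon$, the orbit of $x$ follows an orbit in $S$. It cannot do so forever: that orbit reaches a repelling cycle, and each turn around the cycle multiplies $\delta_n$ by the absolute value of the multiplier.

Choose $n$ with $u_n=\max_{j\le n}u_j$. Such $u_n$ can be taken arbitrarily large. Let $k\ge n$ be the first index with $\delta_k\ge\varepsilon$. By (4) and (2),
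$$u_j\le u_n\quad\text{for all }j\le k,\qquad\text{and}\qquad u_k\ge|M|\,u_n.$$
By (3), $\phi^k$ scales $D(x,1/(4u_n))$ onto a disk of radius
$$\frac{u_k\delta_k}{4u_n}\ \ge\ \eta:=\frac{|M|\,\varepsilon}{4}.$$
It therefore scales $D(x,r)$ onto $D(x_k,\eta)$ for some $r\le1/(4u_n)$. ∎

## 4. Proof of Theorem B

**Step 1: a preliminary weight.** For $a\in X$ let
$$\nu(a)=\max\{\deg_b\phi^n: b\in X,\ n\ge0,\ \phi^n(b)=a\}.$$
By (2), $1\le\nu(a)\le M$ and $\nu(\phi(a))\ge m_a\nu(a)$. Also $\nu(a)>1$ exactly when $a$ lies in the finite set $P$. Define
$$\theta(z)=\prod_{a\in P}|z-a|^{1/\nu(a)-1},\qquad g(z)=\frac{\theta(\phi(z))\,|\phi'(z)|}{\theta(z)}.$$
The function $\theta$ has a positive lower bound on every bounded set.

On a small punctured disk in $\mathbb C_p$ about any $a\in X$, the function $\theta$ is a positive constant times $|z-a|^{1/\nu(a)-1}$. By (1), $g$ is then a positive constant times
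$$|z-a|^{\,m_a/\nu(\phi(a))-1/\nu(a)}.$$
This exponent is at most $0$. So $g$ extends continuously to $a$ with a value in $(0,\infty]$, and either $g$ is constant near $a$ or $g(a)=\infty$.

For a function $f$, write $f_n=\prod_{j=0}^{n-1}f\circ\phi^j$, with $f_0=1$. If $z,\dots,\phi^n(z)$ avoid $P\cup\{\infty\}$, then
$$g_n(z)=\frac{\theta(\phi^n(z))\,|(\phi^n)'(z)|}{\theta(z)}. \tag{5}$$

**Step 2: $\sup_n g_n(x)=\infty$ for every $x\in X$.** If $x$ has infinite orbit, that orbit avoids $P$ and its closure lies in $X$. The claim follows from Lemma 2, formula (5), and the lower bound on $\theta$.

If $x$ has period $k$ and multiplier $\mu$, then letting $z\to x$ in (5) gives $g_k(x)=|\mu|^{1/\nu(x)}>1$. Hence $g_{jk}(x)\to\infty$ as $j\to\infty$. Since $g>0$ on $X$, the claim follows for all preperiodic points.

**Step 3: the metric.** For an integer $N\ge1$ put
$$\lambda=1+\frac1N,\qquad f=\frac{\min(g,N)}{\lambda},\qquad U_N=\Bigl\{x\in X:\max_{1\le n\le N}f_n(x)>1\Bigr\}.$$
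By Step 1, $f$ is a finite positive constant near each point of $X$. As $N\to\infty$, it increases pointwise to $g$. So the sets $U_N$ are open in $X$ and increase with $N$, and by Step 2 they cover $X$. By compactness we can fix $N$ with $U_N=X$.

Set $w=\max_{0\le n<N}f_n$. Since $f_0=1$ and $U_N=X$, on $X$ we have
$$f\cdot(w\circ\phi)=\max_{1\le n\le N}f_n=\max_{0\le n\le N}f_n\ \ge\ w.$$

The function $w\ge1$ is constant near each point of $X$. Cover $X$ by finitely many disks on which it is constant, let $V$ be their union, and put
$$\rho=w\,\theta\quad\text{on }V.$$
Since $V$ is bounded and $w$ takes finitely many values, $\rho$ is admissible with $E=P$. When $P\neq\emptyset$ one can take $\beta=1-1/M$. Finally, if $z\in X$ and $z,\phi(z)\notin P$, then
$$\rho(\phi(z))\,|\phi'(z)|=g(z)\,w(\phi(z))\,\theta(z)\ge\lambda f(z)\,w(\phi(z))\,\theta(z)\ge\lambda\rho(z).$$
This proves Theorem B, and with it (i)$\Rightarrow$(ii). ∎

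## 5. The converse

The next lemma needs no assumption on the critical points. It takes the place of the equality $J_L=J\cap L$.

**Lemma 3.** *Let $\phi\in L(z)$, where $L$ is a finite extension of $\mathbb Q_p$ with uniformizer $\pi$. Let $q>d$ be prime and $L'=L(\pi^{1/q})$. Then $J\cap L\subset J_{L'}$.*

*Proof.* The group $|L'^\times|/|L^\times|$ has order $q$. Put $\Gamma=|L'^\times|\setminus|L^\times|$. Fix $R>0$ smaller than the distance from $J$ to every finite pole of $\phi$.

For $a\in J\cap L$, write $\phi(a+h)-\phi(a)$ in lowest terms, with denominator equal to $1$ at $h=0$. This denominator has absolute value $1$ for $|h|\le R$. So there are $b_1,\dots,b_d\in L$, not all zero, with
$$|\phi(a+h)-\phi(a)|=|b_1h+\dots+b_dh^d|\qquad(|h|\le R).$$
If $|h|\in\Gamma$, the nonzero numbers $|b_j||h|^j$ lie in distinct nontrivial cosets of $|L^\times|$. The right side then equals their maximum and lies in $\Gamma$. Hence, for $h,h'\in\mathbb C_p$,
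$$|h'|\le|h|\le R,\ \ |h|\in\Gamma\quad\Longrightarrow\quad|\phi(a+h')-\phi(a)|\le|\phi(a+h)-\phi(a)|\in\Gamma. \tag{6}$$

Suppose that $x\in J\cap L$ is not in $J_{L'}$. By equicontinuity there is $y\in L'$ with $r:=|y-x|\in\Gamma$ and $|\phi^n(y)-x_n|\le R$ for all $n\ge0$. Induction using (6) gives
$$|\phi^n(z)-x_n|\le|\phi^n(y)-x_n|\le R\qquad(z\in D(x,r),\ n\ge0).$$
By Cauchy's estimates all iterates are $(R/r)$-Lipschitz on $D(x,r)$. This contradicts $x\in J$. ∎

### Proof of (iii)⇒(i)

Assume (iii).

**Step 1: if a critical point $c$ is an accumulation point of $J\cap L$ for some finite $L/K$, then $c$ is preperiodic.**

Take $L'$ from Lemma 3, and let $\rho$ and $E$ be given by (iii) for $L'$. Then $\phi$ expands $\rho$ on $J\cap L$. Fix $n\ge1$. For all but finitely many $z\in J\cap L$, the points $z,\dots,\phi^n(z)$ avoid $E$, and so
$$\rho(\phi^n(z))\,|(\phi^n)'(z)|\ge\rho(z)\ge C.$$
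Let $z\to c$. Since $(\phi^n)'(c)=0$, we get $\rho(\phi^n(c))=\infty$. Thus $\phi^n(c)$ lies in the finite set $E$ for every $n\ge1$.

**Step 2: no critical point $c\in J$ has infinite orbit.**

Suppose one does. Let $L=K(c)$, a finite extension of $K$. Choose $s$ so large that the orbit of $x=\phi^s(c)$ contains no critical point. Any critical point in the closure of this orbit is then an accumulation point of $J\cap L$, and is preperiodic by Step 1.

Lemma 2 therefore gives $\eta>0$, radii $r_i\to0$, and iterates $\phi^{k_i}$ scaling $D(x,r_i)$ onto $D(x_{k_i},\eta)$. The ratios $\eta/r_i$ tend to infinity, so we may assume that the $k_i$ are distinct. Since $J\cap L$ is compact, we may also assume that the disks $D(x_{k_i},\eta)$ all coincide.

For $i\ge2$, let $y_i$ be the unique point of $D(x,r_i)$ with $\phi^{k_i}(y_i)=x_{k_1}$. Then $y_i\in J$ and $y_i\to x$. Also $y_i\ne x$, because $x_{k_i}\ne x_{k_1}$. The point $y_i$ is algebraic over $L$, and its conjugates lie in the same disk and solve the same equation. By uniqueness, $y_i\in L$.

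Since $\phi^s$ is open, there are points $z_i\to c$ with $\phi^s(z_i)=y_i$. They lie in $J\setminus\{c\}$ and have degree at most $d^s$ over $L$. There are only finitely many extensions of $L$ of such degrees, so all the $z_i$ lie in one finite extension $L''$. Thus $c$ is an accumulation point of $J\cap L''$. By Step 1 it is preperiodic, a contradiction.

This completes the proof of Theorem A. ∎
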